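\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[boxruled,linesnumbered,vlined]{algorithm2e}
\usepackage{thm-restate}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{observation}[definition]{Observation}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\MST}{\mathrm{MST}}
\newcommand{\drain}{\mathrm{Drain}}
\newcommand{\near}{\mathrm{near}}

\title{Online min-cost matching with general stochastic arrivals:\\ tight bounds in every metric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

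\begin{document}
\maketitle

\begin{abstract}
In online min-cost matching with general arrivals, $n$ requests appear one by one in a metric space. Each request is either paired at once with a pending request or left to wait for a later one. At the end all requests must be paired, and the cost is the total distance between partners. The problem was introduced by Ascher, Balkanski, Chatzitheodorou and Gkatzelis (2026). They showed that no bounded competitive ratio is possible in adversarial or random order, and they gave an $O(\log^2 n)$-competitive algorithm for requests drawn i.i.d.\ from an unknown distribution on the line.

We show that the optimal ratio for i.i.d.\ requests is $\Theta(\log n)$. The upper bound holds in every metric space and is attained by a deterministic algorithm that does not know the distribution. The lower bound holds for randomized algorithms and the uniform distribution on an interval. Moreover, for every single distribution, our algorithm is within an absolute constant of the best online algorithm designed for that distribution. Up to absolute constants, the optimal online cost is the expected length of the greedy online spanning tree of the requests, and the optimal offline cost is the expected length of their minimum spanning tree. The proofs adapt the notion of radius that Mari, Paw{\l}owski, Ren and Sankowski introduced for matching with delays. We also give extensions to random arrival order and to groups of more than two requests.
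\end{abstract}

\section{Introduction}
Suppose that $n$ people have registered for a workshop in which all work is done in pairs. They check in one at a time, and the organizer learns a person's level of experience only at the desk. A newcomer can be sent to a table where somebody is already sitting alone, or can be given an empty table. Nobody changes seats afterwards, and there are exactly $n/2$ tables. Partners should have similar experience. Early in the day the organizer can afford to be selective, since a person who sits alone will probably get a good partner later. Towards the end this is no longer true, and everybody who is still alone has to accept one of the few remaining newcomers.

This is the problem of \emph{online min-cost matching with general arrivals}, recently introduced by Ascher, Balkanski, Chatzitheodorou and Gkatzelis \cite{ABCG}. An even number $n$ is given, and $n$ requests arrive sequentially in a metric space $(\X,d)$. On the arrival of a request, the algorithm either matches it irrevocably with a pending request, paying their distance, or leaves it pending. A pending request can only be matched with a request that arrives later. The final matching must be perfect, and its cost is compared with that of the cheapest perfect matching of the same requests.

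The following bounds are known, both from \cite{ABCG}:
\begin{itemize}
\item[-] if an adversary chooses the requests, the competitive ratio of every algorithm is unbounded, even on the line and even if the arrival order is uniformly random;
\item[-] if the requests are i.i.d.\ samples from an unknown distribution on the line, there is an $O(\log^2 n)$-competitive algorithm.
\end{itemize}

Thus, among the standard input models, only the i.i.d.\ ones allow a competitive algorithm. To our knowledge, no super-constant lower bound was known for them, and no upper bound was known for general metrics. This leaves the following question: \emph{what is the optimal ratio for i.i.d.\ requests, and how does it depend on the metric space and on knowing the distribution?}

We answer this question up to absolute constants. Our starting point is an idea of Mari, Paw{\l}owski, Ren and Sankowski \cite{MPRS}, who studied matching with delay costs under Poisson arrivals. They give each point a \emph{radius}, at which the distance to a partner balances the expected time until such a partner arrives, and they bound both the online and the offline cost by sums of radii. In our problem waiting is free, but time runs out. The corresponding radius of a request is therefore the distance within which one more arrival can be expected before the input ends. This radius grows as the end approaches. We show that the sum of the radii, together with the mean distance between two requests, determines the online cost, but that it can exceed the offline cost by a logarithmic factor.

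\paragraph{Our contribution.}
We present a deterministic algorithm called \emph{Drain}. It knows neither the distribution nor the metric space in advance. It is also ordinal: it only asks which of some earlier requests is closest to a given request. Write $H_k=1+1/2+\dots+1/k$.

\begin{restatable}{theorem}{mainupper}\label{thm:upper}
In every metric space and for every distribution of $n$ i.i.d.\ requests, the Drain algorithm has a ratio of expectations of at most $60H_{\lceil n/13\rceil}=O(\log n)$.
\end{restatable}

This improves the bound of \cite{ABCG} by a logarithmic factor and removes the restriction to the line. No further asymptotic improvement is possible.

\begin{restatable}{theorem}{mainlower}\label{thm:lower}
For $n$ i.i.d.\ uniform requests in $[0,1]$, every online algorithm has a ratio of expectations of at least $(\ln n)/44$, even if it is randomized and knows the distribution.
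\end{restatable}

Behind both theorems is a description of the optimal online cost for each distribution. Join every request, other than the first, to the nearest request that arrived before it. The result is the \emph{greedy online spanning tree}, and we denote its expected length by $G_n$.

\begin{restatable}{theorem}{maininstance}\label{thm:instance}
In every metric space and for every distribution of $n$ i.i.d.\ requests, the expected cost of Drain is at most $15G_n$, and the expected cost of every online algorithm is at least $G_n/22$. Hence Drain is within a factor $330$ of the best randomized online algorithm that knows the distribution.
\end{restatable}

The outline of Drain follows \cite{ABCG}. It leaves an initial sample unmatched, uses the sample to define buckets, matches requests inside the buckets, merges buckets over time, and matches arbitrarily once feasibility requires it. The difficulty is that two pending requests cannot be matched with each other, so merging buckets creates queues. The algorithm of \cite{ABCG} merges $\Theta(\log n)$ intervals of the line at a time, and its analysis relies on events of high probability. We use the Voronoi cells of the sample and remove one cell after every twelve requests. In a general metric we have no control over the masses of these cells or over the number of cells that get merged into a given one. Nevertheless, a symmetry argument shows that the expected size of every bucket at the end of each phase is at most two (Claim~\ref{claim:product}).

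We also show that the expected offline optimum is within a constant factor of the expected length of the minimum spanning tree. This identifies the optimal ratio of every distribution up to an absolute constant. For example, the ratio is bounded in $n$ for every distribution with a density and bounded support in $\mathbb{R}^D$, $D\ge2$. Finally, we extend the results to random arrival order, with the minimum spanning tree as the benchmark, and to groups of any fixed size.

\paragraph{Related work.}
In the classical online metric matching problem \cite{KP,KMV}, servers are given in advance and only the other side arrives online. The optimal ratio in random order is $\Theta(\log n)$ \cite{Rag}. Gupta et al.\ \cite{GGPW} obtained $O((\log\log\log n)^2)$ for a known distribution, and Harada \cite{Har} extended this to an unknown one. Constant ratios have since been proved, see for instance Fan and Kang \cite{FK} and Fakcharoenphol et al.\ \cite{FMV}. These results do not carry over to our problem: treating the first half of the requests as servers loses a factor $\Theta(\sqrt n)$ on the line \cite{ABCG}. Kanoria \cite{Kan} analyzed hierarchical algorithms for bipartite models in the unit cube, including one in which supply also arrives over time. For the maximization objective, general arrivals were studied, among others, by Gamlath et al.\ \cite{GKMSW}.

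In matching with delays, introduced by Emek et al.\ \cite{EKW}, two pending requests may be paired at any moment, but waiting is charged. Mari et al.\ \cite{MPRS} obtained constant ratios of expectations for this problem under Poisson arrivals, in the limit of long inputs. We take from their work the radius, the principle that a request is unlikely to find a partner much closer than its radius, and the use of nearest-neighbor distances to bound the optimum. In their analysis the requests at the end of the input contribute a lower-order term. In ours they are the main issue.

The greedy online tree is a classical object. Imase and Waxman \cite{IW} proved that it is within $O(\log n)$ of the optimal Steiner tree, and Steele \cite{Ste} studied it for points in Euclidean space. Garg et al.\ \cite{GGLS} used a sample of anticipated requests as a backbone for the stochastic online Steiner tree problem. Our offline bounds use the standard packing of odd sets by disjoint balls and moats \cite{JP,GW}. All the facts that we need from these works are proved below.

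\paragraph{Paper Organization.}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:algorithm} defines the radius and the algorithm, states three lemmas, and derives the main theorems from them. The lemmas are proved in Sections~\ref{sec:offline}--\ref{sec:online}. Section~\ref{sec:ratio} determines the optimal ratio of a given distribution. Sections~\ref{sec:random} and~\ref{sec:groups} treat random order and larger groups, and Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Problem statement.}
Let $(\X,d)$ be a metric space. To avoid questions of measurability we take it to be separable. We write $B(x,u)=\{y:d(x,y)\le u\}$ for a closed ball, $d(x,S)=\min_{y\in S}d(x,y)$ for the distance to a finite set, and $[j]=\{1,\dots,j\}$.

The input is a sequence $\sigma=(r_1,\dots,r_n)$ of requests, where $n\ge2$ is even and known. The same symbol denotes a request and its location; different requests may have the same location. In step $t$, an online algorithm sees $r_t$ and either matches it with a pending request or leaves it pending. The decision depends only on $r_1,\dots,r_t$ and on random bits that are independent of $\sigma$. No request may be pending after step $n$.

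We denote by $\ALG(\sigma)$ the total length of the pairs formed by the algorithm. The minimum length of a perfect matching of $\sigma$ is $\OPT(\sigma)$, and the minimum length of a spanning tree is $\MST(\sigma)$.

\paragraph{Stochastic model.}
Unless stated otherwise, the requests are independent samples from a Borel probability measure $\mu$ on $\X$. For $1\le k\le n-1$, let
\[
\nu_k:=\E\big[d(r_{k+1},\{r_1,\dots,r_k\})\big],\qquad\text{so that}\qquad G_n=\sum_{k=1}^{n-1}\nu_k .
\]
Integrating the tail probability gives
\begin{equation}\label{eq:nu}
\nu_k=\int_\X\int_0^\infty\big(1-\mu(B(x,u))\big)^k\,du\,\mu(dx).
\end{equation}
In particular, $\nu_k$ is non-increasing in $k$. We assume that $0<\nu_1<\infty$. Otherwise either all costs vanish, or the expected optimum is infinite by the proof of Lemma~\ref{lem:offline}.

\begin{definition}
The \emph{ratio of expectations} of an algorithm for $\mu$ and $n$ is $\E[\ALG(\sigma)]/\E[\OPT(\sigma)]$.
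\end{definition}

The competitive ratio in \cite{ABCG} is the supremum of this quantity over $\mu$.

Our upper bound on the cost of Drain needs less than independence. A random sequence is \emph{exchangeable} if its law is invariant under permutations of the indices. Examples are an i.i.d.\ sequence and a fixed set of requests in uniformly random order. We define $\nu_k$ for such sequences by the same expectation as above.

\section{An asymptotically optimal algorithm}\label{sec:algorithm}
We first define the radius and relate it to $G_n$. We then describe Drain and state bounds on its cost (Lemma~\ref{lem:drain}), on the offline optimum (Lemma~\ref{lem:offline}) and on the cost of an arbitrary online algorithm (Lemma~\ref{lem:online}).

\subsection{The radius}
The expected number of steps until a request arrives in $B(x,u)$ is $1/\mu(B(x,u))$. Mari et al.\ \cite{MPRS} compare the analogous waiting time with $u$. We compare it with the number of steps that are left.

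\begin{definition}\label{def:radius}
For $x\in\X$ and $k\ge2$, the \emph{radius} $\rho_k(x)$ is the smallest $u\ge0$ such that $\mu(B(x,u))\ge 1/k$. The \emph{total radius} is
\[
R_n:=\sum_{t=1}^{n-1}\E[\rho_{n-t+1}(r_t)] .
\]
\end{definition}

The smallest such $u$ exists because $u\mapsto\mu(B(x,u))$ is non-decreasing, right-continuous and tends to $1$. The next observation says that, in aggregate, the radius is comparable to the distance to the nearest point of a sample.

\begin{observation}\label{obs:radius}
We have $R_n/e\le G_n\le R_n+2\nu_1$.
\end{observation}

\begin{proof}
Fix $x$ and $u$, and put $b=\mu(B(x,u))$. Let $c$ be the number of $k\in\{2,\dots,n\}$ with $b<1/k$, that is, with $\rho_k(x)>u$. The integral of $c$ with respect to $du\,\mu(dx)$ is $R_n$. By \eqref{eq:nu}, it is enough to show that
\[
\frac ce\le\sum_{k=2}^{n}(1-b)^{k-1}\le c+2(1-b).
\]
If $b<1/k$, then $(1-b)^{k-1}\ge(1-1/k)^{k-1}\ge1/e$, which gives the first inequality. The second is trivial when $c=n-1$. Otherwise $b\ge1/(c+2)$, and the sum is at most $(1-b)/b\le(c+2)(1-b)\le c+2(1-b)$.
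\end{proof}

\subsection{The Drain algorithm}
Observation~\ref{obs:radius} suggests how to work at the scale of the radius without knowing $\mu$. When $k$ requests remain, we assign a new request to the nearest of $\Theta(k)$ sample points.

Let $m=\lceil n/13\rceil$. The first $m$ requests are called \emph{anchors}, and we put $A_j=\{r_1,\dots,r_j\}$ for $j\le m$. For a point $x$, let $\near_j(x)$ be the smallest index $i\in[j]$ that minimizes $d(x,r_i)$. Each anchor $r_i$ owns a \emph{bucket} $i$ of pending requests, which at first contains only $r_i$. An anchor continues to serve as a reference point after it has been matched.

The other $n-m$ requests are divided into consecutive \emph{phases}, numbered $m,m-1,\dots,1$ in chronological order. Phase $m$ has $n-13m+12\in\{0,\dots,12\}$ requests, and every other phase has $12$. Only the buckets $1,\dots,j$ are used in phase $j$.

The \emph{slack} is the number of unprocessed requests minus the number of pending requests. The current request counts as unprocessed until the decision about it has been made. The procedure is given in Algorithm~\ref{alg:drain}.

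\begin{algorithm}[ht]
\caption{Drain}\label{alg:drain}
\KwIn{An even number $n$, and requests $r_1,\dots,r_n$ revealed online.}
\KwOut{A partition of the requests into pairs.}
\For{$i=1$ \KwTo $m$}{leave $r_i$ pending and put it in bucket $i$\;}
\For{$j=m$ \textbf{down to} $1$}{
  \If{$j<m$}{move the contents of bucket $j+1$ to bucket $\near_j(r_{j+1})$\;}
  \ForEach{request $r$ of phase $j$}{
    \uIf{the slack is zero}{match $r$ with any pending request (we say that $r$ is \emph{forced})\;}
    \uElseIf{bucket $\near_j(r)$ is not empty}{remove any request from this bucket and match it with $r$\;}
    \Else{leave $r$ pending and put it in bucket $\near_j(r)$\;}
  }
}
\end{algorithm}

The output is a perfect matching. Indeed, the slack starts at $n$, drops by $2$ when a request is left pending, and does not change when a request is matched. After the anchors it equals $n-2m\ge0$. It is always even, and once it is zero all further requests are forced. So it never becomes negative, and no request is pending at the end.

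\begin{restatable}{lemma}{lemdrain}\label{lem:drain}
For every exchangeable sequence $\sigma$ of $n$ requests,
\[
\E[\drain(\sigma)]\le15\sum_{j=1}^{m}\nu_j .
\]
\end{restatable}

Each request of phase $j$ is at expected distance $\nu_j$ from its anchor, and moving bucket $j+1$ costs $d(r_{j+1},A_j)$ for each request in it. The main task is to show that this bucket is small even when we condition on the distance by which it moves. We do so in Section~\ref{sec:drain}.

\subsection{Lower bounds on offline and online matchings}
The offline optimum has to pay for each single scale. We put disjoint balls around about $j$ of the requests. Each of them contains an odd number of requests with probability at least $1/2$, and then some pair has to leave it. This gives the following bound, proved in Section~\ref{sec:offline}.

\begin{restatable}{lemma}{lemoffline}\label{lem:offline}
For i.i.d.\ requests and every $j\in[n-1]$, we have $\E[\OPT(\sigma)]\ge j\nu_j/4$.
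\end{restatable}

An online algorithm has to pay for all scales together. A request that waits has a constant probability of finding no partner well inside its radius. A request that is matched cheaply on arrival does not run this risk, but its partner has already run it. In Section~\ref{sec:online} we turn this into the following bound.

\begin{restatable}{lemma}{lemonline}\label{lem:online}
For i.i.d.\ requests, every online algorithm satisfies
\[
\E[\ALG(\sigma)]\ge\max\{R_n/18,\ \nu_1/2\},
\]
even if it is randomized and knows $\mu$.
\end{restatable}

\subsection{Proofs of the three theorems}

\mainupper*
\begin{proof}
Since $m\le n-1$, Lemmas~\ref{lem:drain} and~\ref{lem:offline} give
\[
\E[\drain(\sigma)]\le15\sum_{j=1}^m\frac4j\,\E[\OPT(\sigma)]=60H_m\,\E[\OPT(\sigma)].\qedhere
\]
\end{proof}

\maininstance*
\begin{proof}
The first bound follows from Lemma~\ref{lem:drain}. By Observation~\ref{obs:radius} and Lemma~\ref{lem:online}, every online algorithm satisfies $G_n\le R_n+2\nu_1\le(18+4)\,\E[\ALG(\sigma)]$.
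\end{proof}

\mainlower*
\begin{proof}
A ball of radius $u$ has mass at most $2u$, so \eqref{eq:nu} gives $\nu_k\ge\int_0^{1/(2k)}(1-2ku)\,du=1/(4k)$. By Theorem~\ref{thm:instance}, $\E[\ALG(\sigma)]\ge H_{n-1}/88\ge(\ln n)/88$. Pairing the requests in sorted order uses $n/2$ gaps, each of expected length $1/(n+1)$. Hence $\E[\OPT(\sigma)]\le1/2$.
\end{proof}

\section{Lower bound on the offline optimum}\label{sec:offline}
We begin with the bound on the benchmark.

\lemoffline*

Fix $k\in\{2,\dots,n\}$. For $i\in[k]$ put
\[
\delta_i:=\tfrac12\min_{l\in[k]\setminus\{i\}}d(r_i,r_l).
\]
By exchangeability,
\begin{equation}\label{eq:delta}
\E\Big[\sum_{i=1}^k\delta_i\Big]=\frac{k\nu_{k-1}}2 .
\end{equation}
We say that a ball \emph{cuts} a pair of requests if it contains exactly one of them.

\begin{claim}\label{claim:packing}
For every set $M$ of pairs of requests,
\[
\sum_{\{x,y\}\in M}d(x,y)\ \ge\ \sum_{i=1}^k\int_0^{\delta_i}\mathbf 1\{B(r_i,u)\text{ cuts a pair of }M\}\,du .
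\]
\end{claim}

\begin{proof}
It suffices to consider a single pair $\{x,y\}$. Let $h_i(z)=\max\{0,\delta_i-d(z,r_i)\}$. Then the $i$-th integral equals $|h_i(x)-h_i(y)|$. For $i\ne l$ we have $\delta_i+\delta_l\le d(r_i,r_l)$, so at most one of the functions $h_i$ is positive at any point.

If at most one term of the sum is non-zero, the claim holds because each $h_i$ is $1$-Lipschitz. Otherwise $h_i(x)>0$ and $h_l(y)>0$ for some $i\neq l$, and the sum equals
\[
\delta_i+\delta_l-d(x,r_i)-d(y,r_l)\le d(r_i,r_l)-d(x,r_i)-d(y,r_l)\le d(x,y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:offline}]
Let $k$ be even, and condition on $r_1,\dots,r_k$. For $u<\delta_i$, the ball $B(r_i,u)$ contains exactly one of these requests. The number of other requests in it is binomial with parameters $n-k$ and $b=\mu(B(r_i,u))$. Since $n-k$ is even, this number is even with probability
\[
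\frac{1+(1-2b)^{n-k}}2\ge\frac12 .
\]
In that case the ball contains an odd number of requests, so it cuts a pair of every perfect matching. Claim~\ref{claim:packing} and \eqref{eq:delta} now give $\E[\OPT(\sigma)]\ge k\nu_{k-1}/4$.

For odd $j$, take $k=j+1$. For even $j$, take $k=j$ and use $\nu_{j-1}\ge\nu_j$.
\end{proof}

\section{Upper bound on the Drain solution}\label{sec:drain}
Throughout this section, $\sigma$ is only assumed to be exchangeable.

\lemdrain*

We compare Drain with its \emph{free run}, which is the same procedure with the test for zero slack removed. The free run need not end with a perfect matching, but it agrees with Drain up to the first forced request. For $i\le j\le m$, let $q_i^j$ be the size of bucket $i$ at the end of phase $j$ in the free run.

Let $J$ be the phase that contains the first forced request of Drain. It exists because $r_n$ is always forced. Finally, let
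\[
T_j:=\sum_{i=1}^{j-1}d(r_{i+1},A_i)
\]
be the length of the greedy online tree on $A_j$. Any two anchors of $A_j$ are within distance $T_j$ of each other.

\begin{claim}\label{claim:cost}
For every input sequence,
\[
\drain(\sigma)\le\sum_{j=1}^m\ \sum_{r\text{ in phase }j}d(r,A_j)+\sum_{j=1}^{m-1}q_{j+1}^{j+1}\,d(r_{j+1},A_j)+12J\,T_J .
\]
\end{claim}

\begin{proof}
For the analysis, move each request $r$ of phase $j$ to the anchor with index $\near_j(r)$ when it arrives. Whenever the contents of a bucket are transferred before the first forced request, move them to the anchor of their new bucket. The total length of these moves is at most the sum of the first two terms.

By the triangle inequality, it remains to add the distances between the final positions of partners. If the later request of a pair is not forced, both partners are at the same anchor. Otherwise both are at anchors of $A_J$, and so at distance at most $T_J$. All forced requests lie in phases $J,\dots,1$, so there are at most $12J$ of them.
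\end{proof}

To control the buckets we use the potential
\[
\psi(0):=0,\qquad \psi(q):=2^{q-1}-1\quad\text{for }q\ge1 .
\]
For all integers $q,q'\ge0$ it satisfies
\begin{align}
2^q&\le2(1+\psi(q)),\label{eq:exp}\\
\psi(|q-1|)&\le\psi(q)/2,\label{eq:hit}\\
\psi(q+q')&\le1+2\psi(q)+2\psi(q')+2\psi(q)\psi(q').\label{eq:merge}
\end{align}
The first two inequalities are immediate. The third is trivial for $q=q'=0$, and otherwise \eqref{eq:exp} gives $\psi(q+q')=2^{q+q'-1}-1\le2(1+\psi(q))(1+\psi(q'))-1$. In the free run, a request assigned to a bucket of size $q$ changes the size to $|q-1|$. So \eqref{eq:hit} says that every arrival at least halves the potential of its bucket.

We reveal the phases in reverse chronological order. Let $\F_j$ be the $\sigma$-field generated by the anchors $r_1,\dots,r_j$ and the requests of phases $1,\dots,j-1$. Passing from $\F_j$ to $\F_{j+1}$ reveals thirteen requests: the anchor $r_{j+1}$ and the twelve requests of phase $j$. The algorithm applies the same map $\near_j$ to all thirteen. Consequently, a set of buckets that is likely to receive the contents of bucket $j+1$ is also likely to receive requests that drain it.

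\begin{claim}\label{claim:product}
For every $j\in[m]$ and every $I\subseteq[j]$,
\[
\E\Big[\prod_{i\in I}\psi(q_i^j)\ \Big|\ \F_j\Big]\le1 .
\]
\end{claim}

\begin{proof}
We use downward induction on $j$. During phase $m$ every bucket has size at most one. So for $j=m$ the product is $0$, unless $I$ is empty, in which case it is $1$.

Let $j<m$ and fix $I\subseteq[j]$. Put $p=\near_j(r_{j+1})$, and let $N$ be the number of requests $r$ of phase $j$ with $\near_j(r)\in I$. Both $p$ and $N$ are determined by $\F_{j+1}$. After the transfer that opens phase $j$, the bucket sizes are
\[
\tilde q_p=q_p^{j+1}+q_{j+1}^{j+1},\qquad \tilde q_i=q_i^{j+1}\quad\text{for }i\in[j]\setminus\{p\}.
\]
Applying \eqref{eq:hit} to each request of the phase, we get
\[
\prod_{i\in I}\psi(q_i^j)\le2^{-N}\prod_{i\in I}\psi(\tilde q_i).
\]
If $p\notin I$, the last product has conditional expectation at most $1$ given $\F_{j+1}$, by the induction hypothesis. If $p\in I$, we apply \eqref{eq:merge} to $\psi(\tilde q_p)$. This bounds the last product by a linear combination of the four products $\prod_{i\in I'}\psi(q_i^{j+1})$ with
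\[
I'=I\setminus\{p\},\qquad I,\qquad (I\setminus\{p\})\cup\{j+1\},\qquad I\cup\{j+1\},
\]
with coefficients $1,2,2,2$. The induction hypothesis applies to each of them. Hence
\begin{equation}\label{eq:step}
\E\Big[\prod_{i\in I}\psi(q_i^j)\ \Big|\ \F_{j+1}\Big]\le2^{-N}\cdot7^{\mathbf 1\{p\in I\}} .
\end{equation}

Now condition on $\F_j$. This fixes the set $V=\{x:\near_j(x)\in I\}$, and the thirteen requests revealed by $\F_{j+1}$ remain exchangeable. Condition also on the number $s$ of them that lie in $V$. With probability $s/13$ the anchor $r_{j+1}$ is one of these, and then $p\in I$ and $N=s-1$. Otherwise $p\notin I$ and $N=s$. The conditional expectation of the right-hand side of \eqref{eq:step} is therefore
\begin{equation}\label{eq:average}
\frac s{13}\cdot7\cdot2^{-(s-1)}+\Big(1-\frac s{13}\Big)2^{-s}=\frac{1+s}{2^s}\le1 .
\end{equation}
Averaging over $s$ completes the induction.
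\end{proof}

\begin{claim}\label{claim:sizes}
For every $j\in[m]$ and $i\in[j]$, we have $\E[q_i^j\mid\F_j]\le2$ and $\prob(J=j\mid\F_j)\le2^{12-10j}$.
\end{claim}

\begin{proof}
By \eqref{eq:exp} and Claim~\ref{claim:product}, $\E[2^{q_i^j}\mid\F_j]\le4$. Jensen's inequality gives the first bound.

Let $P_j=\sum_{i\le j}q_i^j$ be the number of pending requests at the end of phase $j$ in the free run. Using \eqref{eq:exp} and expanding the product, we obtain
\[
\E[2^{P_j}\mid\F_j]\le2^j\sum_{I\subseteq[j]}\E\Big[\prod_{i\in I}\psi(q_i^j)\ \Big|\ \F_j\Big]\le4^j .
\]
If $J=j$, the slack of the free run is zero at some moment of phase $j$. The slack never increases, and $12(j-1)$ requests are unprocessed at the end of that phase. So $J=j$ implies $P_j\ge12(j-1)$. By Markov's inequality, this has conditional probability at most $4^j\cdot2^{-12(j-1)}=2^{12-10j}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:drain}]
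Put $S=\sum_{j=1}^m\nu_j$ and take expectations in Claim~\ref{claim:cost}. By exchangeability, each request $r$ of phase $j$ has $\E[d(r,A_j)]=\nu_j$. So the first term contributes at most $12S$.

The distance $d(r_{j+1},A_j)$ is determined by $\F_{j+1}$. By Claim~\ref{claim:sizes}, the second term contributes at most $2S$.

The length $T_j$ is determined by $\F_j$. Moreover, $T_1=0$ and $\E[T_j]\le S$. By Claim~\ref{claim:sizes}, the third term contributes
\[
\sum_{j=2}^m12j\,\E\big[T_j\,\prob(J=j\mid\F_j)\big]\le S\sum_{j\ge2}12j\,2^{12-10j}\le S .
\]
The three contributions add up to at most $15S$.
\end{proof}

\section{Lower bound on every online solution}\label{sec:online}
We return to i.i.d.\ requests and prove the last of the three lemmas.

\lemonline*

Fix an online algorithm and a threshold $u>0$. We use three notions, all depending on $u$.
\begin{itemize}
\item[-] A pair formed by the algorithm is \emph{long} if its length exceeds $u$.
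\item[-] A request $r_t$ with $t<n$ is \emph{remote} if $\rho_{n-t+1}(r_t)>2u$, that is, if $\mu(B(r_t,2u))<1/(n-t+1)$.
\item[-] A request $r_s$ is \emph{exposed} if, for some $t\in\{s,\dots,n-1\}$, it is pending after step $t$ and
\begin{equation}\label{eq:exposed}
\mu(B(r_s,u))\le\frac1{\max\{2,n-t\}} .
\end{equation}
\end{itemize}
Let $L(u)$ be the number of long pairs, $Z(u)$ the number of remote requests, and $W(u)$ the number of exposed requests.

\begin{claim}\label{claim:remote}
We have $Z(u)\le2W(u)+L(u)$.
\end{claim}

\begin{proof}
Let $r_t$ be remote. If it is left pending, then it is exposed, because $n-t+1\ge\max\{2,n-t\}$.

Otherwise it is matched on arrival with some $r_s$, $s<t$. Suppose that this pair is not long. Then $B(r_s,u)\subseteq B(r_t,2u)$, so $\mu(B(r_s,u))<1/(n-t+1)$. As $r_s$ was pending after step $t-1$ and $n-t+1\ge2$, the request $r_s$ is exposed.

Thus every remote request is exposed, or is the partner of an exposed request, or is the later request of a long pair.
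\end{proof}

\begin{claim}\label{claim:exposed}
We have $\E[W(u)]\le4\,\E[L(u)]$.
\end{claim}

\begin{proof}
For $s\le t<n$, let $E_{s,t}$ be the event that $t$ is the first step after which $r_s$ is pending and \eqref{eq:exposed} holds. This event is determined by $r_1,\dots,r_t$ and the random bits of the algorithm. Condition on these, assume that $E_{s,t}$ holds, and put $k=\max\{2,n-t\}$. The remaining $n-t$ requests are independent samples from $\mu$. They all miss $B(r_s,u)$ with probability at least $(1-1/k)^k\ge1/4$. Since $r_s$ must be matched with one of them, it is then the earlier request of a long pair.

For fixed $s$ the events $E_{s,t}$ are disjoint, and their union is the event that $r_s$ is exposed. Hence
\[
\prob(r_s\text{ is the earlier request of a long pair})\ge\tfrac14\,\prob(r_s\text{ is exposed}).
\]
Summing over $s$ proves the claim.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:online}]
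By the two claims, $\E[Z(u)]\le9\,\E[L(u)]$ for every $u>0$. Integrating over $u$, we get
\[
\frac{R_n}2=\int_0^\infty\E[Z(u)]\,du\le9\int_0^\infty\E[L(u)]\,du=9\,\E[\ALG(\sigma)] .
\]
For the other bound, note that exactly one request is pending after step $n-1$. It is independent of $r_n$ and has to be matched with it. For every fixed point $z$, the triangle inequality gives $\nu_1\le\E[d(r_1,z)+d(z,r_2)]=2\,\E[d(z,r_n)]$. So the last pair alone has expected length at least $\nu_1/2$.
\end{proof}

\section{The optimal ratio of a given distribution}\label{sec:ratio}
Theorem~\ref{thm:instance} describes the online cost by a spanning tree. The offline cost has a similar description.

\begin{proposition}\label{prop:mst}
For i.i.d.\ requests, $\frac1{16}\,\E[\MST(\sigma)]\le\E[\OPT(\sigma)]\le\E[\MST(\sigma)]$.
\end{proposition}

\begin{proof}
Doubling a minimum spanning tree and taking shortcuts gives a tour of length at most $2\MST(\sigma)$. The tour splits into two perfect matchings, which proves the upper bound.

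For the lower bound, let $S$ be a collection of $2n$ independent samples from $\mu$. Divide $S$ into couples uniformly at random, and select one element of each couple by a fair coin. The selected elements are $n$ independent samples from $\mu$, so we may take them as $\sigma$.

Condition on $S$, and let $C$ be a non-empty proper subset of $S$. Fix an element in the smaller of $C$ and $S\setminus C$. With probability at least $n/(2n-1)\ge1/2$, it is coupled with an element on the other side. In that case the coin of this couple makes the parity of $|C\cap\sigma|$ uniform. Hence $|C\cap\sigma|$ is odd with probability at least $1/4$.

Let $c(u)$ be the number of components of the graph on $S$ that joins elements at distance at most $u$. Kruskal's algorithm shows that $\MST(S)=\int_0^\infty(c(u)-1)\,du$. By the previous paragraph, the expected number of components that contain an odd number of elements of $\sigma$ is at least $(c(u)-1)/4$. Each such component contains an endpoint of a pair of the optimal matching whose length exceeds $u$. The expected number of these pairs is thus at least $(c(u)-1)/8$. Integrating over $u$ gives $\E[\OPT(\sigma)\mid S]\ge\MST(S)/8$. Finally, shortcutting a tour of $S$ shows that $\MST(\sigma)\le2\MST(S)$.
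\end{proof}

Together with Theorem~\ref{thm:instance}, this gives the following.

\begin{corollary}
For every $\mu$ and $n$, the optimal ratio of expectations is $\Theta(G_n/\E[\MST(\sigma)])$, and Drain attains it. The implied constants are absolute.
\end{corollary}

In particular, the logarithm of Theorem~\ref{thm:lower} disappears in higher dimensions.

\begin{corollary}
Let $D\ge2$, and let $\mu$ be a distribution on the Euclidean space $\mathbb{R}^D$ with a density and bounded support. Then the ratio of expectations of Drain is bounded by a constant that depends on $\mu$ but not on $n$.
\end{corollary}

\begin{proof}
The open balls of radii $\delta_1,\dots,\delta_k$ from Section~\ref{sec:offline} are disjoint and lie in a fixed bounded set. So $\sum_i\delta_i^D=O(1)$, and H\"older's inequality gives $\sum_i\delta_i=O(k^{1-1/D})$. By \eqref{eq:delta}, $\nu_k=O(k^{-1/D})$, and therefore $G_n=O(n^{1-1/D})$.

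By the Lebesgue differentiation theorem, $\sup_{u>0}\mu(B(x,u))/u^D$ is finite for $\mu$-almost every $x$. Choose $c$ so that this supremum is at most $c$ on a set of mass at least $1/2$. For $x$ in this set and $u\le(2ck)^{-1/D}$, the integrand in \eqref{eq:nu} is at least $1/2$. Hence $\nu_k=\Omega(k^{-1/D})$, and Lemma~\ref{lem:offline} with $j=n-1$ gives $\E[\OPT(\sigma)]=\Omega(n^{1-1/D})$. The claim follows from Theorem~\ref{thm:instance}.
\end{proof}

\section{Extension to random arrival order}\label{sec:random}
Suppose now that an adversary chooses the requests and that they arrive in uniformly random order. No bounded ratio against $\OPT$ is possible \cite{ABCG}. However, Drain keeps its guarantee against the spanning tree, which by Proposition~\ref{prop:mst} is an equivalent benchmark in the i.i.d.\ model.

\begin{theorem}
For any $n$ requests in uniformly random order, $\E[\drain(\sigma)]\le30\ln n\cdot\MST(\sigma)$. No online algorithm achieves a factor $o(\log n)$ against this benchmark, even on the line.
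\end{theorem}

\begin{proof}
In the notation of Section~\ref{sec:offline}, a ball $B(r_i,u)$ with $u<\delta_i$ contains some of the requests but not all of them. So it cuts an edge of the minimum spanning tree. Claim~\ref{claim:packing} and \eqref{eq:delta} with $k=j+1$ give $\nu_j\le2\MST(\sigma)/(j+1)$. The sequence is exchangeable, so Lemma~\ref{lem:drain} yields
\[
\E[\drain(\sigma)]\le30(H_{m+1}-1)\MST(\sigma)\le30\ln n\cdot\MST(\sigma).
\]
For the lower bound, note that i.i.d.\ uniform requests in $[0,1]$ are a mixture of random-order instances, each with $\MST(\sigma)\le1$. By the proof of Theorem~\ref{thm:lower}, every online algorithm pays at least $(\ln n)/88$ in expectation on one of these instances.
\end{proof}

\section{Extension to larger groups}\label{sec:groups}
Let $g\ge3$ and let $n$ be a multiple of $g$, not necessarily even. In the \emph{$g$-way} problem, an arriving request either founds a new group or joins a group that has fewer than $g$ members. At the end every group must have exactly $g$ members. The cost is the sum of the diameters of the groups.

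\begin{theorem}
For the $g$-way problem with i.i.d.\ requests, the following hold in every metric space.
\begin{enumerate}
\item[(a)] A deterministic algorithm that does not know $\mu$ has expected cost at most $18g\,G_n$.
\item[(b)] The expected offline optimum is at least $j\nu_j/(4g)$ for every $j\in[n-1]$.
\item[(c)] Every online algorithm has expected cost at least $G_n/(10g+4)$.
\end{enumerate}
Consequently, for fixed $g$, the optimal worst-case ratio of expectations is $\Theta(\log n)$.
\end{theorem}

\begin{proof}
Put $a=g-1$.

(a) We run Drain with phases of length $15a$ and with $m=\lceil n/(15a+1)\rceil$ anchors; phase $m$ may again be shorter. Each anchor founds a group. A bucket now holds incomplete groups, and its size is their total number of vacant places. A request joins a group in its bucket if there is one, and founds a group there otherwise. The slack is the number of unprocessed requests minus the number of vacant places. When it is zero, a request joins any incomplete group. The slack starts at $n$, drops by $g$ when a group is founded, and is otherwise unchanged. Since $m\le n/g$, the solution is feasible.

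Let $\theta=2^{1/a}$ and $\psi(q)=\theta^{\max\{q-a,0\}}-1$. Then $\theta^q\le2(1+\psi(q))$, which implies \eqref{eq:merge} as before. In the free run, an arrival changes a size $q\ge1$ to $q-1$ and the size $0$ to $a$. So the new potential of the bucket is at most $1/\theta$ times the old one. During phase $m$ all sizes are at most $a$, and all potentials vanish. The proof of Claim~\ref{claim:product} therefore applies, with \eqref{eq:average} replaced by
\[
\theta^{-s}\Big(1+\frac{(7\theta-1)s}{15a+1}\Big)\le\theta^{-s}\big(1+(\theta-1)s\big)\le1 .
\]
The first inequality holds because $\frac{7\theta-1}{\theta-1}=7+\frac6{\theta-1}\le7+\frac{6a}{\ln2}\le15a+1$. The proof of Claim~\ref{claim:sizes}, with $\theta^q$ in place of $2^q$, now gives
\[
\E[q_i^j\mid\F_j]\le2a,\qquad\prob(J=j\mid\F_j)\le4^j\theta^{-15a(j-1)}=2^{15-13j}.
\]

As in Claim~\ref{claim:cost}, the members of a group are connected by their moves to anchors, the moves of the group between buckets, and one link inside $A_J$ for each forced member. The total length of these connections bounds the diameter. A bucket of size $q$ holds at most $q$ groups, and at most $15aJ$ requests are forced. So the expected cost is at most
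\[
\Big(15a+2a+15a\sum_{j\ge2}j\,2^{15-13j}\Big)\sum_{j=1}^m\nu_j\le18a\,G_n .
\]

(b) Replace each optimal group by a star centered at one of its members. The stars have total length at most $a\,\OPT(\sigma)$. If the number of requests in a ball is not divisible by $g$, the ball cuts an edge of a star.

Take $k\in\{2,\dots,n\}$ with $k\not\equiv1\pmod g$, and put $N=n-k$. Let $f$ be the mass function of any binomial distribution with $N$ trials. If $0\le s\le N$ and $s\equiv-1\pmod g$, then $1\le s\le N-1$, and
\[
f(s)^2=\frac{(s+1)(N-s+1)}{s(N-s)}\,f(s-1)f(s+1)\le4f(s-1)f(s+1).
\]
Hence $f(s)\le f(s-1)+f(s+1)$. The residues $-2,-1,0$ are distinct modulo $g$, so the residue $-1$ has probability at most $1/2$.

It follows that, given $r_1,\dots,r_k$, each ball $B(r_i,u)$ with $u<\delta_i$ cuts an edge of a star with probability at least $1/2$. Claim~\ref{claim:packing} and \eqref{eq:delta} give $a\,\E[\OPT(\sigma)]\ge k\nu_{k-1}/4$. Take $k=j+1$ if $g$ does not divide $j$. Otherwise take $k=j$ and use $\nu_{j-1}\ge\nu_j$.

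(c) Call a group long if its diameter exceeds $u$. Call a founder $r_s$ exposed if its group is incomplete after some step $t\in\{s,\dots,n-1\}$ for which \eqref{eq:exposed} holds. Such a group must still receive a member, so the proof of Claim~\ref{claim:exposed} gives $\E[W(u)]\le4\,\E[L(u)]$.

If a group contains a remote request and is not long, then its founder is exposed, by the argument of Claim~\ref{claim:remote}. Hence $Z(u)\le g(W(u)+L(u))$, and integration gives $R_n\le10g\,\E[\ALG(\sigma)]$. The last request joins a group that is determined before it arrives, so $\nu_1\le2\,\E[\ALG(\sigma)]$ as before. Observation~\ref{obs:radius} now proves (c).

Parts (a) and (b) give a ratio of $O(g^2\log n)$. For the uniform distribution on $[0,1]$ we have $\OPT(\sigma)\le1$ and $G_n\ge(\ln n)/4$, so (c) gives the lower bound.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
We have shown that the optimal ratio for min-cost matching with general i.i.d.\ arrivals is $\Theta(\log n)$, both on the line and over all metric spaces. For every distribution, randomization and knowledge of the distribution are worth at most a constant factor. We close with two questions.

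\subsection{Sharp constants}
Our upper and lower constants are far apart. For the uniform distribution on $[0,1]$, does the optimal online cost divided by $\ln n$ converge, and to what value?

\subsection{Independent requests with different distributions}
Suppose that $r_t$ is drawn from a known distribution $\mu_t$ that depends on $t$. Then Claim~\ref{claim:product} loses the symmetry on which it rests. Proposition~\ref{prop:mst} fails as well, since the parity of the number of requests in a region may be almost certain. Is a polylogarithmic ratio of expectations still possible?

\begin{thebibliography}{99}

\bibitem{ABCG} J.~Ascher, E.~Balkanski, J.~Chatzitheodorou, and V.~Gkatzelis, \emph{Online min-cost matching with general arrivals}, arXiv:2606.05546, 2026.

\bibitem{EKW} Y.~Emek, S.~Kutten, and R.~Wattenhofer, \emph{Online matching: haste makes waste!}, in Proc.\ STOC, 2016.

\bibitem{FMV} J.~Fakcharoenphol, P.~Manurangsi, and P.~Vajanopath, \emph{$O(1)$-competitive stochastic online metric matching in general metrics}, arXiv:2611.39159, 2026.

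\bibitem{FK} C.~Fan and M.~Kang, \emph{Constant competitive ratios for stochastic online metric matching}, arXiv:2611.40856, 2026.

\bibitem{GKMSW} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc, \emph{Online matching with general arrivals}, in Proc.\ FOCS, 2019.

\bibitem{GGLS} N.~Garg, A.~Gupta, S.~Leonardi, and P.~Sankowski, \emph{Stochastic analyses for online combinatorial optimization problems}, in Proc.\ SODA, 2008.

\bibitem{GW} M.~X. Goemans and D.~P. Williamson, \emph{A general approximation technique for constrained forest problems}, SIAM J.\ Comput., 24 (1995).

\bibitem{GGPW} A.~Gupta, G.~Guruganesh, B.~Peng, and D.~Wajc, \emph{Stochastic online metric matching}, in Proc.\ ICALP, 2019.

\bibitem{Har} T.~Harada, \emph{Online metric matching with unknown i.i.d.\ arrivals}, arXiv:2611.04275, 2026.

\bibitem{IW} M.~Imase and B.~M. Waxman, \emph{Dynamic Steiner tree problem}, SIAM J.\ Discrete Math., 4 (1991).

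\bibitem{JP} M.~J\"unger and W.~Pulleyblank, \emph{New primal and dual matching heuristics}, Algorithmica, 13 (1995).

\bibitem{KP} B.~Kalyanasundaram and K.~Pruhs, \emph{Online weighted matching}, J.\ Algorithms, 14 (1993).

\bibitem{Kan} Y.~Kanoria, \emph{Dynamic spatial matching}, Ann.\ Appl.\ Probab., 2025.

\bibitem{KMV} S.~Khuller, S.~G. Mitchell, and V.~V. Vazirani, \emph{On-line algorithms for weighted bipartite matching and stable marriages}, Theoret.\ Comput.\ Sci., 127 (1994).

\bibitem{MPRS} M.~Mari, M.~Paw{\l}owski, R.~Ren, and P.~Sankowski, \emph{Online matching with delays and stochastic arrival times}, in Proc.\ AAMAS, 2023, pp.~976--984.

\bibitem{Rag} S.~Raghvendra, \emph{A robust and optimal online algorithm for minimum metric bipartite matching}, in Proc.\ APPROX/RANDOM, 2016.

\bibitem{Ste} J.~M. Steele, \emph{Cost of sequential connection for points in space}, Oper.\ Res.\ Lett., 8 (1989).

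\end{thebibliography}

\end{document}
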